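\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Curves bounding positively curved surfaces]{Torsion of curves bounding\\ positively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact connected orientable surface with boundary in Euclidean 3-space, other than a disk, is isotopic to an embedded surface of positive curvature whose boundary has constant nonzero torsion. Thus Rosenberg's four vertex question, which Ghomi answered affirmatively for disks, has a negative answer in every positive genus, and for every knot type. More generally, we find all functions which occur as the torsion of a closed curve bounding a positively curved surface of given genus. In genus zero this yields a converse to the four vertex theorems of Sedykh and Ghomi.
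\end{abstract}

\maketitle

\section{Introduction}
In 1993 Rosenberg \cite{rosenberg} asked whether a closed curve in $\R^3$ which bounds a surface of positive curvature must have $4$ \emph{vertices}, or zeros of torsion; see \cite{ghomi:duke} for this formulation and its relation to a problem of Yau \cite[\#26]{yau}. The answer is known to be yes if the surface lies on the boundary of a convex body, by Sedykh's theorem \cite{sedykh, thorbergsson-umehara}; if it is immersed in a round sphere, by Pinkall's theorem \cite{pinkall}; and if it is a disk, by a theorem of Ghomi \cite{ghomi:caps}, see also \cite{chen-wang-zhou}. Ghomi \cite{ghomi:torsion} also obtained $4$ vertices without any spanning surface, for curves which are star-shaped and locally convex with respect to an interior point of their convex hull. Here we show that in general the answer is no. A curve bounding a positively curved surface need not have any vertices at all.

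To state this precisely, let us agree that a \emph{surface} is compact, connected, orientable, and has nonempty boundary. Unless noted otherwise it is also smooth, i.e., $\C^\infty$. If it has positive Gauss curvature, then its boundary has no inflections, and so has a well defined torsion.

\begin{thm}\label{thm:main}
Let $M\subset\R^3$ be an embedded surface which is not a disk. Then $M$ is isotopic to an embedded surface of positive curvature whose boundary has constant torsion $1$.
\end{thm}

In particular there are counterexamples with unknotted boundary in every genus $g\geq 1$. Using Seifert surfaces, we also obtain counterexamples of every knot type. The same construction, together with a separate argument for disks, determines all the restrictions which a positively curved surface imposes on the torsion of a connected boundary:

\begin{thm}\label{thm:all}
Let $M$ be a surface with connected boundary, and $\tau\colon\partial M\to\R$ be a smooth function. There exists an embedding $f\colon M\to\R^3$ of positive curvature such that $f|_{\partial M}$ has torsion $\tau$ if and only if either
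\begin{enumerate}
\item[(i)] $M$ is a disk, and $\tau$ vanishes identically or changes sign at least $4$ times; or
\item[(ii)] $M$ has positive genus, and $\tau$ does not vanish identically.
\end{enumerate}
In the second case $f$ may be chosen in any isotopy class of embeddings.
\end{thm}

The necessity of the condition in (i) is Ghomi's theorem \cite[Cor. 1.2]{ghomi:caps}. The other three implications are proved below. The curves we construct in case (i) lie on the boundaries of convex bodies, so we also obtain a converse to the theorems of \cite{sedykh} and \cite{ghomi:torsion}. This is a spatial analogue of the converse of the planar four vertex theorem, due to Gluck \cite{gluck} and Dahlberg \cite{dahlberg}. As in those results, the arclength parameter is not prescribed.

The idea behind Theorem \ref{thm:main} comes from the proof for disks \cite{ghomi:caps}. There the maximal convex caps of the surface are arranged in a tree, whose leaves produce vertices. On any other surface the corresponding graph need not have leaves, so we build our examples around a trivalent graph. The main task is to find a \emph{junction}: a locally convex disk with three legs, whose three sides all have torsion $1$. We start with a flat equilateral triangle, and regard its sides as limits of curves of torsion $1$ whose principal normals spin at unit rate. Near each corner, a fold through a right angle followed by a short slide turns the two adjacent sides into translates of each other, so that the leg ends in a thin cylinder (Lemma \ref{lem:junction}). Any two such legs may be connected by a developable band along an arc of torsion $1$, provided that the arc has total curvature greater than $\pi$ (Lemma \ref{lem:band}). These arcs may be knotted and framed at will (Lemmas \ref{lem:approx} and \ref{lem:framing}). The result is a flat locally convex surface, which we finally inflate to one of positive curvature (Lemma \ref{lem:smoothing}).

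Several of our tools have earlier sources. Curves of constant torsion are described through their binormals, following Koenigs \cite{koenigs}. Lemma \ref{lem:approx} is a variant, with prescribed end frames, of the $h$-principle of Ghomi and Raffaelli \cite{ghomi-raffaelli}. The use of a positively curved collar in Lemma \ref{lem:smoothing} is adapted from \cite{ghomi:convex}. Prescribing a function by a reparametrization and a degree argument is Gluck's method \cite{gluck}, and the linearized form of Theorem \ref{thm:all}(i) is a case of Tabachnikov's converse to the Sturm--Hurwitz theorem \cite{tabachnikov}.

\begin{note}\label{note:knots}
Without the condition on torsion, Theorem \ref{thm:main} is a result of Gluck and Pan \cite{gluck-pan}. Further, Ghomi and Raffaelli \cite{ghomi-raffaelli} showed that each knot type contains a curve of constant torsion. Applied to annuli, Theorem \ref{thm:main} shows that the self-linking number of that curve may be prescribed as well. Indeed the principal normal of a curve on a positively curved surface is transversal to the surface, so the two define the same framing.
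\end{note}

\begin{note}\label{note:constant}
Guan and Spruck \cite{guan-spruck}, and Trudinger and Wang \cite{trudinger-wang}, proved that a curve which bounds a surface of positive curvature also bounds an immersed surface of constant positive curvature. So the answer to Rosenberg's question remains negative for immersed surfaces of constant curvature. This contrasts with Pinkall's theorem, which holds in every genus.
\end{note}

\section{Notation and Preliminaries}\label{sec:notation}
A \emph{frame} is a point of $\R^3$ together with a positively oriented orthonormal basis. The group $G$ of orientation preserving rigid motions acts simply transitively on frames. Given bounded measurable functions $a\geq 0$, $k\geq 0$, and $\tau$ on an interval, consider the following equations for a moving frame $F=(\gamma;T,N,B)$:
\begin{equation}\label{eq:frenet}
\gamma'=aT,\qquad T'=kN,\qquad N'=-kT+\tau aB,\qquad B'=-\tau aN.
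\end{equation}
The solution depends continuously, in the uniform norm, on the initial frame and on $(a,k,\tau a)\in L^1$. If $a$, $k$, $\tau$ are smooth and $a,k>0$, then $\gamma$ is a smooth curve with speed $a$, curvature $\kappa=k/a$, torsion $\tau$, and Frenet frame $F$.

For brevity we say that $\gamma$ is \emph{twisted} if $\tau\equiv 1$, and $a$, $k$ are piecewise smooth with positive lower bounds. A twisted curve stays twisted when its orientation is reversed, and its frame then becomes $(\gamma;-T,N,-B)$. Twisted arcs with matching end frames may be concatenated. A \emph{helical} arc is a twisted arc of constant curvature.

Every smooth twisted arc satisfies Koenigs' formula
\begin{equation}\label{eq:koenigs}
\gamma'=B\times B',
\end{equation}
and $\det(B,B',B'')=a^2k>0$. Conversely, if $B$ is any smooth curve in the unit sphere with $\det(B,B',B'')>0$, then \eqref{eq:koenigs} defines a twisted arc with binormal $B$ and principal normal $-B'/\|B'\|$. So for a $\C^2$-small smooth function $f$ which vanishes near the ends, there is a twisted arc $\gamma[f]$ with the same initial point as $\gamma$ and binormal $(B+fT)/\sqrt{1+f^2}$. Near its final point $\gamma[f]$ is a translate of $\gamma$. The first variation of $B\times B'$ is $(B\times fT)'+2fT\times B'$. Hence, in terms of the arclength $s$ of $\gamma$,
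\begin{equation}\label{eq:variation}
\frac{d}{d\eps}\Big|_{\eps=0}\gamma[\eps f](s)=f(s)N(s)-2\int_0^s fB.
\end{equation}
No subarc of $B$ lies in a great circle. So there are functions $f_1$, $f_2$, $f_3$, supported in any given subinterval, for which the vectors $-2\int f_iB$ form the standard basis of $\R^3$. We call these \emph{correcting functions}.

An \emph{admissible surface} is an embedded $\C^1$ surface $S$, composed of finitely many smooth pieces, with a continuous unit normal $n$ such that:
\begin{itemize}
\item the second fundamental form of each piece with respect to $n$ is nonnegative;
\item $\partial S$ has nonvanishing curvature and a continuous principal normal $N$, with $\la N,n\ra>0$.
\end{itemize}
Note that $n$ is Lipschitz, so $S$ is $\C^{1,1}$.

A \emph{spine} of a surface is a graph in its interior of which the surface is a regular neighborhood. An embedded surface is determined up to isotopy by a spine together with the normal field along it. Once the spine and the normals at its vertices are fixed, the homotopy classes of normal fields along an edge, or its \emph{framings}, differ from one another by integers.

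Finally we recall a fact from degree theory. If a $\C^1$ map of $\R^d$ to itself has a nondegenerate zero, and $U$ is a small closed ball about that point, then every continuous map which is sufficiently close to it on $U$ has a zero in $U$.

\section{Perturbations and Framings of Twisted Arcs}
The first lemma will be used throughout to remove small errors at the end of an arc.

\begin{lem}\label{lem:closing}
Let $F$ solve \eqref{eq:frenet} on $[0,L]$ with coefficients $(a,k,1)$, and $J\subset(0,L)$ be a closed interval on which $a$, $k$ are smooth and positive. Suppose that $(a_j,k_j,\tau_j)$ are uniformly bounded and converge to $(a,k,1)$ in $L^1$, and let $F_j^0\to F(0)$, $F_j^1\to F(L)$ be frames. Then for large $j$ there are smooth functions $\hat a_j$, $\hat k_j$, supported in $J$ and tending to $0$ in $\C^\infty$, such that the solution with coefficients $(a_j+\hat a_j,k_j+\hat k_j,\tau_j)$ which starts at $F_j^0$ ends at $F_j^1$.
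\end{lem}
\begin{proof}
Let $g\in G$ be close to the identity, with rotational part $\exp A$. Let $\chi$ be a smooth function on $J$ which is $0$ near the initial point and $1$ near the final point. On $J$, replace $B$ by the normalization of $\exp(\chi A)B+\sum c_if_iT$, where $f_i$ are correcting functions, and integrate \eqref{eq:koenigs}. By \eqref{eq:variation} and the implicit function theorem, we may choose $c=c(g)$ smoothly so that the new arc coincides with $\gamma$ near the initial point of $J$, and with $g\gamma$ near the final point. Thus we obtain functions $\hat a_g$, $\hat k_g$ supported in $J$, which depend smoothly on $g$ and vanish at the identity, such that the coefficients $(a+\hat a_g,k+\hat k_g,1)$ lead from $F(0)$ to $gF(L)$.

The coefficients $(a_j+\hat a_g,k_j+\hat k_g,\tau_j)$ lead from $F_j^0$ to some frame $\Phi_j(g)F_j^1$, where $\Phi_j(g)\in G$. The maps $\Phi_j$ are continuous, and $\Phi_j(g)\to g$ uniformly near the identity. So, by degree theory, there are $g_j\to \mathrm{id}$ with $\Phi_j(g_j)=\mathrm{id}$.
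\end{proof}

Next we show that, on a large scale, twisted arcs may follow any given curve.

\begin{lem}\label{lem:approx}
Let $c\colon[0,1]\to\R^3$ be a smooth immersed arc, $F^0$, $F^1$ be frames whose first vectors are the unit tangents of $c$ at $0$, $1$, and $\delta>0$. For every sufficiently large $\Lambda$ there is a smooth twisted arc $\gamma$, whose end frames are the translates of $F^0$, $F^1$ by $\Lambda c(0)$, $\Lambda c(1)$, such that a reparametrization of $\gamma/\Lambda$ is $\delta$-close to $c$ in the $\C^1$ norm.
\end{lem}
\begin{proof}
We begin $\gamma$ with a helical arc, so short that its tangent stays close to that of $c$ at $0$. Choose a polygon $P=(P_0,\dots,P_q)$, $q\geq 4$, from $c(0)$ to $c(1)$, which is close to $c$ in both position and direction. We require that its first edge have the final direction of the helical arc, its last edge have the direction of $c'(1)$, and no two consecutive edges be parallel.

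Consider \eqref{eq:frenet} with $\tau=1$. If $(a,k)=(1,0)$, then the point moves along a line while the frame rotates about $T$ at unit rate. If $(a,k)=(0,1)$, then the point is at rest while the frame rotates about $B$. Let $T_i$ and $L_i$ be the direction and length of the $i$th edge of $P$. Assign to each inner vertex $P_i$ the binormal $T_i\times T_{i+1}/\|T_i\times T_{i+1}\|$, to $P_0$ the final binormal of the helical arc, and to $P_q$ the binormal of $F^1$. Let $\psi_i$ be the angle of the rotation about $T_i$ which takes the binormal at $P_{i-1}$ to the one at $P_i$. By alternating the two motions above we can trace $\Lambda P$, with the required bases at both ends, provided that
\begin{equation}\label{eq:lattice}
L_i-\frac{\psi_i}{\Lambda}\in\frac{2\pi}{\Lambda}\Z,\qquad i=1,\dots,q.
\end{equation}

To arrange this, let $P_2,\dots,P_{q-2}$ vary freely, and let $P_1$, $P_{q-1}$ slide along the lines of the first and last edges. Then $(L_1,\dots,L_q)$ is a submersion. Indeed suppose that $\sum t_i\,dL_i=0$. Varying a free vertex $P_i$ gives $t_iT_i=t_{i+1}T_{i+1}$, so $t_2=\dots=t_{q-1}=0$. Sliding $P_1$ and $P_{q-1}$ then gives $t_1=t_q=0$. We must also translate the first and last edges by $O(1/\Lambda)$, so that $\Lambda P$ has the required end points. After this is done, the left side of \eqref{eq:lattice} converges in $\C^1$ to our submersion as $\Lambda\to\infty$. So its image on any small neighborhood of $P$ contains a ball of fixed radius, and \eqref{eq:lattice} has a solution there for all large $\Lambda$.

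Now fix $\Lambda$, and approximate the resulting piecewise constant functions $a$, $k$ in $L^1$ by smooth positive ones. Restore the final frame by Lemma \ref{lem:closing}, with $J$ in the helical arc. The frames and the arclength functions converge uniformly. At each $P_i$ the limiting tangent runs along the short arc from $T_i$ to $T_{i+1}$. So the tangent of $\gamma$ stays close to that of $c$, as desired.
\end{proof}

The principal normals of these arcs spin many times, always in the positive sense. To undo this we use a twisted arc with a \emph{curl}. By this we mean that the only self-intersection of $\gamma$ is a point $x=\gamma(s_1)=\gamma(s_2)$, $s_1<s_2$, where $T(s_2)=-B(s_1)$, and that the loop $\gamma([s_1,s_2])$ bounds an embedded disk $D$ which meets $\gamma$ nowhere else. We also require that the corner of $D$ at $x$ be tangent to the quadrant spanned by $T(s_1)$ and $B(s_1)$. Let $\gamma^\circ$ be the embedded arc obtained by deleting the loop and rounding the corner.

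\begin{lem}\label{lem:framing}
Let $\gamma$ be a twisted arc with a curl, and fix any framing of $\gamma^\circ$ which agrees with $N$ at the ends. Then there is a smooth embedded twisted arc, with the same end frames as $\gamma$ and total curvature greater than $\pi$, which together with its principal normal is isotopic to the framed arc $\gamma^\circ$. The isotopy fixes the ends and takes place in any given neighborhood of $\gamma\cup D$.
\end{lem}
\begin{proof}
Write $T_1$, $N_1$, $B_1$ for the basis at $s_1$, and fix an integer $q\geq 0$. Insert at $s_1$ a \emph{coil}, i.e., $q$ full turns of a helical arc of large curvature $\kappa$. The coil has radius $\rho=\kappa/(1+\kappa^2)$, and its axis passes through $x+\rho N_1$ in the direction $A=T_1+\kappa B_1$. Its final frame is the translate of its initial frame by the distance $2\pi q/(1+\kappa^2)$ along the axis. Apply Lemma \ref{lem:closing} to the loop, and to the part of $\gamma$ after $s_2$, so that the loop starts at the end of the coil, and the second strand passes through $x+\rho N_1$ with tangent $-B_1$. These perturbations tend to zero as $\kappa\to\infty$.

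At distance $s$ from the ends of the coil we have $\la T,B_1\ra=O(s^2)$. So, in a ball about $x$ whose radius is a large fixed multiple of $\rho$, the height $\la\,\cdot\,,A\ra$ strictly increases along the first strand. In the same ball the second strand descends within distance $o(\rho)$ of the axis. Hence the new arc is embedded, and near $x$ its first strand winds $q$ times around the second. The loop joins the upper ends of the two strands, and $D$ meets the boundary of the ball in an arc close to the quarter circle between these ends. So the windings may be removed by turning the loop $q$ times about the axis, after which the loop may be shrunk across $D$. Thus the new arc is isotopic to $\gamma^\circ$ for every $q$.

Framings are measured by the linking number of the arc with its displacement along $N$, after the ends are closed up in a fixed way. Compare this number with that for $q=0$. The coil is a right-handed helix with $N$ pointing to its axis, so by itself it contributes $q$. The two strands run in opposite directions along the axis, so each of the $2q$ crossings between them contributes $-1$. The framing therefore changes by $q-2q=-q$.

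In the same way we may insert a coil with $q'$ turns at some other point, where no second strand is present. This preserves the isotopy class of the arc, and changes the framing by $q'$. Since $q'-q$ is arbitrary, every framing occurs. Finally, we smooth the jumps of the curvature and apply Lemma \ref{lem:closing} once more, which changes the frames arbitrarily little. The total curvature exceeds $\pi$, because that of the original loop is at least $3\pi/2$ by Fenchel's theorem.
\end{proof}

\section{Junctions and Bands}
Here we construct the pieces of our surface. First we describe how to generate a developable surface between two twisted arcs. The data consist of a frame $(p_1;e,m,n)$, a length $\ell>0$, and angles $\phi_i,\theta_i\in(0,\pi)$, $i=1,2$. Set $p_2:=p_1+\ell e$, and
\begin{align*}
T_i&:=\cos\phi_i\,e+\sin\phi_i\,m, & U_i&:=-\sin\phi_i\,e+\cos\phi_i\,m,\\
N_i&:=\cos\theta_i\,U_i+\sin\theta_i\,n, & B_i&:=-\sin\theta_i\,U_i+\cos\theta_i\,n.
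\end{align*}
Given piecewise constant \emph{controls} $a_1,a_2,\omega\geq 0$, put $\Omega:=(a_2\sin\phi_2-a_1\sin\phi_1)/\ell$, and let the data evolve by
\begin{equation}\label{eq:control}
\begin{gathered}
p_1'=a_1T_1,\qquad e'=\Omega m,\qquad m'=-\Omega e+\omega n,\qquad n'=-\omega m,\\
\ell'=a_2\cos\phi_2-a_1\cos\phi_1,\\
\phi_i'=\omega\sin\phi_i\cot\theta_i-\Omega,\qquad \theta_i'=a_i-\omega\cos\phi_i.
\end{gathered}
\end{equation}
Differentiation gives $p_2'=a_2T_2$, and
$$
T_i'=(\phi_i'+\Omega)U_i+\omega\sin\phi_i\,n=\frac{\omega\sin\phi_i}{\sin\theta_i}N_i,\qquad
\la N_i',B_i\ra=\theta_i'+\omega\cos\phi_i=a_i.
$$
So both frames $(p_i;T_i,N_i,B_i)$ solve \eqref{eq:frenet} with $\tau=1$. The ruled surface $X(t,\lambda):=(1-\lambda)p_1(t)+\lambda p_2(t)$, $0\leq\lambda\leq 1$, satisfies
\begin{equation}\label{eq:ruled}
X_\lambda=\ell e,\qquad \la X_t,n\ra=0,\qquad \la X_t,m\ra=(1-\lambda)a_1\sin\phi_1+\lambda a_2\sin\phi_2.
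\end{equation}
Thus, if the controls are positive, then $p_1$, $p_2$ are twisted arcs, and $X$ is an immersed surface with normal $n$. Its second fundamental form is $\omega\la X_t,m\ra\,dt^2\geq 0$, and $\la N_i,n\ra=\sin\theta_i>0$. These are the conditions for admissibility.

Now let $\Delta$ be a horizontal equilateral triangle with sides of length $\pi$. For a corner $o$ of $\Delta$, let $(e_0,m_0,n_0)$ be the positively oriented orthonormal basis in which $n_0$ points up and $m_0$ points from the center of $\Delta$ to $o$. Let $h$ be the helical arc of curvature $1$ and length $1/10$ with initial frame $(o;e_0,-m_0,-n_0)$. The union of $\Delta$ with these three arcs will be denoted by $Z$.

\begin{lem}\label{lem:junction}
There are embedded disks $Y_j$ converging to $Z$, and positive numbers $\eps_j\to0$, with the following properties.
\begin{enumerate}
\item[(i)] $Y_j$ consists of a triangle and three congruent legs. It is bounded by three twisted arcs and three segments, which are the ends of the legs. Away from these segments it satisfies the conditions for admissibility.
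\item[(ii)] Each leg ends in the cylinder between a helical arc $h_j$ and its translate $h_j+\eps_jw_j$, where $h_j\to h$ smoothly and $w_j\to-n_0$.
\item[(iii)] Along the midline of each leg, the tangent has positive inner product with $e_0+m_0+n_0$, and the normal has positive inner product with the orthogonal vector $n_0-m_0$. So the legs are unknotted, and their framings do not depend on $j$.
\end{enumerate}
\end{lem}
\begin{proof}
The triangle is the one spanned by the midpoints of the sides of $\Delta$. For the leg at $o$, start \eqref{eq:control} with $p_1$, $p_2$ at the midpoints of the two sides through $o$, and
$$
(e,m,n)=(e_0,m_0,n_0),\qquad \ell=\frac\pi2,\qquad \phi_1=\frac\pi3,\qquad\phi_2=\frac{2\pi}3,\qquad\theta_1=\theta_2=\frac\pi2.
$$
Then $T_i$ point to $o$, and $N_i=n_0$. The other two legs are obtained by rotation. At each midpoint two arcs leave in opposite directions with the same principal normal, so they join to form a single twisted arc. Fix a small $r>0$. We first describe a degenerate leg in three stages, using coordinates with respect to $(e_0,m_0,n_0)$.

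\emph{Stage 1.} Take $(a_1,a_2,\omega)=(1,1,0)$ for time $\pi/2-r$. The points $p_i$ move along the sides of $\Delta$ until they are at distance $r$ from $o$. Then $p_2-p_1=re_0$ and $\theta_i=\pi-r$. So
$$
B_1=\Big(\tfrac{\sqrt3}{2}\sin r,\,-\tfrac12\sin r,\,-\cos r\Big),\qquad
B_2=\Big(\tfrac{\sqrt3}{2}\sin r,\,\tfrac12\sin r,\,-\cos r\Big).
$$

\emph{Stage 2.} Take $(0,0,1)$ for time $\pi/2$. Then $p_i$, $B_i$, and $e$ stay fixed, while $n$ rotates from $n_0$ to $-m_0$. The angles remain in $(0,\pi)$, since $\sin\phi_i\sin\theta_i=\la B_i,e\ra$ is a positive constant. Define $\delta$ by $\sin\delta=\frac12\sin r$. Since $\cos\theta_i=\la B_i,n\ra$ and $\sin\theta_i\,T_i=n\times B_i$, at the end of this stage we have
$$
\theta_1=\frac\pi2-\delta,\qquad\theta_2=\frac\pi2+\delta,\qquad
T_1=T_2=T:=\frac{1}{\cos\delta}\Big(\cos r,\,0,\,\tfrac{\sqrt3}{2}\sin r\Big).
$$

\emph{Stage 3.} Take $(2,1,0)$ for time $2\delta$. The points $p_i$ move along distinct parallel lines, and the ruling sweeps out a vertical trapezoid which rises from the plane of $\Delta$. At the end $\phi_1=\phi_2$ and $\theta_1=\theta_2$. So the two frames differ by a translation. Since $2\delta=r+O(r^3)$, this translation is
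\begin{equation}\label{eq:v}
v:=p_2-p_1=re_0-2\delta T=-\tfrac{\sqrt3}{2}r^2\,n_0+O(r^3).
\end{equation}
As $r\to0$, both frames converge to the initial frame of $h$.

Now continue $p_1$ by a helical arc of curvature $1$ and length $1/10$, continue $p_2$ by its translate, and span them by the cylinder with rulings $v$. Along these arcs $\la v\times T,N\ra=\la v,B\ra>0$. So the cylinder satisfies the conditions for admissibility with respect to the normal $v\times T/\|v\times T\|$, which continues $n$. The cylinder and the trapezoid together project injectively along $m_0$. Further, the cylinder starts above the exterior of $\Delta$ and moves away from $\Delta$. Hence we have an embedded disk, with one crease in each leg.

Next we remove the degeneracy, keeping $r$ fixed. Replace each vanishing control by a small $\eta>0$, and let the durations $t_2$, $t_3$ of Stages 2 and 3 vary. When $\eta=0$, Stage 3 preserves $\phi_1-\phi_2$ and increases $\theta_1-\theta_2$ at unit rate. So the final values of these quantities satisfy
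$$
\frac{\partial(\phi_1-\phi_2)}{\partial t_2}=2\la T,n_0\ra\tan\delta\neq0,\qquad
\frac{\partial(\phi_1-\phi_2)}{\partial t_3}=0,\qquad
\frac{\partial(\theta_1-\theta_2)}{\partial t_3}=1.
$$
By the implicit function theorem, for small $\eta$ we may adjust $t_2$, $t_3$ so that the final frames again differ by a translation, close to \eqref{eq:v}. We then attach the cylinder as before.

We claim that the resulting disk is embedded for small $\eta$. As $\eta\to0$, its parametrization converges to the degenerate one, in $\C^1$ on each stage. The latter is an embedding except that it collapses Stage 2 to the crease. So it suffices to show that the rulings are disjoint for $t$ in some neighborhood $I$ of Stage 2, independent of $\eta$. There $\la n,n_0-m_0\ra>0$, and we project along $n_0-m_0$. The ratio of $a_1\sin\phi_1$ to $a_2\sin\phi_2$ is bounded away from $0$ and $\infty$, uniformly in $\eta$. So by \eqref{eq:ruled} we may prolong the rulings at both ends by a fixed fraction of their length, and still have $\la X_t,m\ra>0$. If $I$ and $\eta$ are small, then the prolonged rulings project to graphs over a common interval of the $e_0$-axis, over which all the original rulings with $t\in I$ lie. Since the projection of $X$ has Jacobian of constant sign, these graphs move strictly monotonically with $t$. This proves the claim.

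Finally let $r=r_j\to0$, set $\eps_j:=\sqrt3\,r_j^2/2$, and choose $\eta=\eta_j$ sufficiently small. Then (i) and (ii) hold. For (iii), note that the $T_i$ stay close to the horizontal arc of length $2\pi/3$ which starts at $e_0$ and passes through $m_0$, while $n$ stays close to the quarter circle from $n_0$ to $-m_0$.
\end{proof}

The next lemma provides the bands which will connect the legs.

\begin{lem}\label{lem:band}
Let $\gamma\colon[0,L]\to\R^3$ be a smooth embedded twisted arc with total curvature greater than $\pi$, and $\alpha_j$ be smooth twisted arcs converging to $\gamma$ in $\C^\infty$. Let $\eps_j\to0$ be positive, and $w_j^0\to w^0$, $w_j^1\to w^1$ be vectors with $\la w^0,B(0)\ra>0$ and $\la w^1,B(L)\ra>0$. Then for large $j$ there are smooth twisted arcs $\beta_j\to\gamma$, equal to $\alpha_j+\eps_jw_j^0$ near $0$ and to $\alpha_j+\eps_jw_j^1$ near $L$, such that the segments from $\alpha_j(s)$ to $\beta_j(s)$ form an embedded band which satisfies the conditions for admissibility away from its end segments.
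\end{lem}
\begin{proof}
We may assume that $\gamma$ has unit speed. First we find a vector field $W$ along $\gamma$, equal to $w^0$ near $0$ and to $w^1$ near $L$, such that $W'$ is a multiple of $B$, and $b:=\la W,B\ra>0$. If $W=xT+yN+bB$, then the condition on $W'$ reads $x'=\kappa y$ and $y'=b-\kappa x$. Equivalently,
$$
\big(e^{i\vartheta}(x+iy)\big)'=ie^{i\vartheta}b,\qquad\text{where}\quad \vartheta(s):=\int_0^s\kappa.
$$
Let $b$ be any positive smooth function equal to $\la w^0,B\ra$ near $0$ and to $\la w^1,B\ra$ near $L$, and solve this equation with $W(0)=w^0$. By uniqueness of solutions, $W=w^0$ near $0$. Likewise $W=w^1$ near $L$, provided that $\int_0^Le^{i\vartheta}b$ has a certain prescribed value. The values of this integral, over all such $b$, form a convex subset of the plane. This subset is dense, because $b$ may approximate any positive combination of point masses, and $\vartheta$ covers an interval longer than $\pi$. So it is the whole plane, and $W$ exists.

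Define $f$ by $W'=-2fB$, and set
$$
\beta_j:=\eps_jw_j^0+\alpha_j\Big[\eps_jf+\sum c_if_i\Big],
$$
where $f_i$ are correcting functions for $\gamma$. By \eqref{eq:variation}, near $L$ this arc is the translate of $\alpha_j$ by $\eps_jw^1+c+o(\eps_j+\|c\|)$. By the inverse function theorem we may choose $c=o(\eps_j)$ so that the translation is exactly $\eps_jw_j^1$. Then
$$
(\beta_j-\alpha_j)/\eps_j\to V:=W+fN\quad\text{in }\C^\infty,\qquad\text{and}\qquad\la V,B\ra=b>0.
$$

It remains to reparametrize $\beta_j$. Extend the arcs slightly past their ends, keeping them translates of each other there, and consider
$$
H_j(s,\sigma):=\eps_j^{-2}\det\big(\alpha_j'(s),\;\beta_j'(s+\eps_j\sigma)-\alpha_j'(s),\;\beta_j(s+\eps_j\sigma)-\alpha_j(s)\big).
$$
For bounded $\sigma$, these functions converge smoothly to
$$
\det(T,\,\sigma\kappa N+V',\,\sigma T+V)=\sigma\kappa b+\det(T,V',V).
$$
Since $\kappa b>0$, the equation $H_j=0$ has a unique solution $\sigma_j(s)$ in a large fixed interval, and $\sigma_j$ converge smoothly to a function $\sigma_\infty$. By uniqueness, $\sigma_j=0$ near the ends. Replace $\beta_j(s)$ by $\beta_j(s+\eps_j\sigma_j(s))$. Then $\alpha_j'$, $\beta_j'$, and $\beta_j-\alpha_j$ are coplanar, so the band is developable. It is given by
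$$
\alpha_j(s)+\mu E_j(s),\quad 0\leq\mu\leq\eps_j,\qquad\text{where}\quad E_j\to E:=\sigma_\infty T+V\quad\text{in }\C^\infty.
$$
Since $\la E\times T,N\ra=b>0$, the band is embedded for large $j$, and its normal $n$, chosen close to $E\times T/\|E\times T\|$, has positive inner product with the principal normals of all the curves $\mu=\text{const}$. So its second fundamental form has rank one and is nonnegative.
\end{proof}

\section{From Admissible Surfaces to Positive Curvature}
We now show that an admissible surface may be made smooth and positively curved, while its boundary is replaced by a prescribed nearby curve.

\begin{lem}\label{lem:smoothing}
Let $S$ be an admissible surface, and $\Gamma$ be a unit speed parametrization of $\partial S$. Let $\Gamma_j$ be smooth maps on the same domain which converge to $\Gamma$ in $\C^1$. Suppose that $\Gamma_j''$ are uniformly bounded, and $\la\Gamma_j'',n\circ\Gamma\ra\geq c>0$. Then for large $j$, $\Gamma_j$ bounds a smooth embedded surface of positive curvature which is isotopic to $S$.
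\end{lem}
\begin{proof}
Extend $S$ slightly past its boundary as a $\C^{1,1}$ surface, and let $d$ be the signed distance from it, increasing in the direction $-n$. In a tubular neighborhood $d$ is $\C^{1,1}$. Let $U$ be the set of points in this neighborhood whose nearest point lies in the interior of $S$. The Hessian of $d$ is nonnegative almost everywhere in $U$, so $d$ is locally convex there.

First we construct a collar. Let $\xi$ be the inward unit conormal of $S$ along $\Gamma$, and $\delta>0$ be small. Choose smooth vector fields $u(t)$, $\nu(t)$ with $\|u-(\xi-\delta n)\|<\delta/2$ and $\|\nu-n\|<\delta$. Set
$$
X_j(t,\lambda):=\Gamma_j(t)+\lambda u(t)+C\lambda^2\nu(t),
$$
and define $X$ in the same way from $\Gamma$. For $\lambda=0$ and large $j$, the normal $\tilde n$ of $X_j$ is within $O(\delta)$ of $n$. So the coefficients of the second fundamental form there satisfy
$$
\la\Gamma_j'',\tilde n\ra\geq c/2,\qquad |\la u',\tilde n\ra|\leq\max\|u'\|,\qquad 2C\la\nu,\tilde n\ra\geq C.
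$$
Fix $C>4\max\|u'\|^2/c$. Then this form is positive definite, uniformly in $j$. The first and second derivatives of $X_j$ differ from their values at $\lambda=0$ by $O(\lambda)$, also uniformly in $j$. So there is $\lambda_0>0$ such that $X_j$ has positive curvature for $0\leq\lambda\leq\lambda_0$ and all large $j$. Since $\la u,\xi\ra>0$ and $\la u,n\ra<0$, we may further assume that $X(t,\lambda)\in U$ for $0<\lambda\leq\lambda_0$, and that $\partial_\lambda(d\circ X)>0$.

Choose $z$ with $0<z<\min_t d(X(t,\lambda_0))$. Then $X$ crosses the level set $\{d=z\}$ transversally, and cuts from it a compact surface $\Sigma\subset U$, parallel to the complement of a collar in $S$. Mollify $d$ near $\Sigma$ and add a small positive multiple of $\|\cdot\|^2$. This yields a smooth function $\tilde d$, close to $d$ in $\C^1$, with positive definite Hessian. So $\{\tilde d=z\}$ has positive curvature, and for large $j$ it is still crossed transversally by $X_j$. Join the part of $X_j$ which lies between $\Gamma_j$ and this intersection to the part of $\{\tilde d=z\}$ which corresponds to $\Sigma$. We obtain a surface bounded by $\Gamma_j$ which is smooth and positively curved except along a crease.

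Near the crease, let $g$ be a smooth defining function for $X_j$ which increases along $-\tilde n$ and has positive definite Hessian. For instance we may take $g=d_j+d_j^2$, where $d_j$ is the signed distance from $X_j$. Since $\la\tilde n,\xi\ra>0$, the function $g$ is negative on the part of $\{\tilde d=z\}$ which we kept. Similarly $\tilde d-z$ is negative on the part of $X_j$ which we kept. So near the crease our surface is
$$
\{\max(g,\tilde d-z)=0\}.
$$
Replace $\max$ by a smooth convex function of two variables, with nonnegative partial derivatives whose sum is $1$, which equals $\max$ outside a thin neighborhood of the diagonal. The composite function has positive definite Hessian and nonvanishing gradient. So its zero set rounds off the crease with positive curvature. If $\delta$ and $\lambda_0$ are small and $j$ is large, then the final surface is the image of an embedding of $S$ which is $\C^1$-close to the inclusion. Hence it is isotopic to $S$.
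\end{proof}

\section{Proofs of the Main Results}
We begin by assembling the junctions and bands.

\begin{prop}\label{prop:flat}
Every embedded surface $M\subset\R^3$ other than a disk is isotopic to an admissible surface whose boundary components are twisted curves.
\end{prop}
\begin{proof}
First suppose that $M$ is not an annulus. Then it has a trivalent spine. Orient $M$. After an isotopy, we may assume that near each vertex of the spine $M$ is horizontal with upward normal, and the edges are straight with the three directions $e_0$ determined by $\Delta$. Tilt these segments slightly, so that they have the final directions of the three helical arcs of $Z$. Further, put in each edge a small planar loop with an orthogonal crossing, which bounds a disk meeting the spine nowhere else.

Dilate this figure by a large factor $\Lambda$, and place a translate of $Z$ at each vertex. The double point divides each edge into three arcs, to which we apply Lemma \ref{lem:approx}. At the ends of the edge we prescribe the frames which continue the helical arcs of $Z$. At the double point we prescribe two frames with $B(s_1)=-T(s_2)$. If the approximation is close enough, then we obtain disjoint twisted arcs with curls. Near each vertex, $Z$ and the adjoining arcs project injectively to the horizontal plane, because these arcs stay in narrow disjoint cones about the rays which leave the corners of $\Delta$ in the directions $e_0$. Consequently, when the loops are deleted and the triangles are shrunk, we recover the spine of $M$ up to an isotopy which keeps the normals at the vertices vertical.

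Now apply Lemma \ref{lem:framing} to each edge, to obtain smooth embedded twisted arcs $\gamma\colon[0,L]\to\R^3$ with total curvature greater than $\pi$. We choose their framings so that, when combined with those of the legs in Lemma \ref{lem:junction}(iii), they give the framings of the spine of $M$. From now on these arcs are fixed.

Replace each copy of $Z$ by $Y_j$. Every arc $\gamma$ runs between two legs, each of which ends in a pair of arcs $h_j$ and $h_j+\eps_jw_j$. By Lemma \ref{lem:closing} there are smooth twisted arcs $\alpha_j\to\gamma$ which continue $h_j$ in the first leg, and are continued by the reverse of $h_j+\eps_jw_j$ in the second leg. The remaining sides of the two legs are then translates of these by $\eps_jw_j^0$ and $\eps_jw_j^1$ respectively, where
$$
w_j^0\to-n_0,\qquad w_j^1\to n_0.
$$
The binormal of $h$ is close to $-n_0$, and changes sign when the orientation is reversed. So $\la -n_0,B(0)\ra>0$ and $\la n_0,B(L)\ra>0$. Thus Lemma \ref{lem:band} supplies a band joining the two legs. Where a band meets a leg, both are cylinders with the same ruling and the same normal $n$. So the union $S_j$ of all the junctions and bands is a $\C^1$ surface. For large $j$ it is embedded, since $Y_j\to Z$ and the bands converge to the disjoint arcs $\gamma$. Hence $S_j$ is admissible, with twisted boundary. Along the bands $\la n,N\ra>0$, so the spine of $S_j$ has the framings chosen above. Therefore $S_j$ is isotopic to $M$.

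If $M$ is an annulus, then no junctions are needed. We treat its core as a single edge with the same frame at both ends, and apply Lemma \ref{lem:band} with $\alpha_j=\gamma$ and $w_j^0=w_j^1=B(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, and of existence in Theorem \ref{thm:all}(ii)]
For Theorem \ref{thm:main} set $\tau\equiv1$. For Theorem \ref{thm:all}(ii), embed $M$ in the given isotopy class. A dilation multiplies torsion by a positive constant, and a reflection changes its sign. So, working with the mirror image of $M$ if necessary, we may assume that $\tau(x_0)=1$ for some $x_0\in\partial M$.

Let $S$ be given by Proposition \ref{prop:flat}, and identify $M$ with $S$ through the isotopy. Let $\Gamma\colon\R/L\Z\to\partial S$ be a unit speed parametrization of a boundary component, with curvature $\kappa$. There are orientation preserving diffeomorphisms $\psi_j$ from $\R/L\Z$ to that component of $\partial M$ such that $\tau\circ\psi_j\to1$ in $L^1$. This is trivial if $\tau\equiv 1$; otherwise we let $\psi_j$ send all but an interval of length $1/j$ into the $1/j$-neighborhood of $x_0$. Let $\kappa_j$ be mollifications of $\kappa$, and apply Lemma \ref{lem:closing} to $(1,\kappa_j,\tau\circ\psi_j)$, with both end frames equal to that of $\Gamma$ at $0$.

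The corrected coefficients are smooth and periodic, and the frames close up. So we obtain smooth closed curves $\Gamma_j$ with torsion $\tau\circ\psi_j$. Their frames converge uniformly to that of $\Gamma$, and
$$
\Gamma_j'=(1+\hat a_j)T_j,\qquad\Gamma_j''=\hat a_j'\,T_j+(1+\hat a_j)(\kappa_j+\hat k_j)N_j.
$$
Since $\inf\kappa\leq\kappa_j\leq\sup\kappa$ and $\la N,n\ra>0$, these curves satisfy the hypotheses of Lemma \ref{lem:smoothing}. After treating every component of $\partial S$ in this way, we obtain a positively curved embedding $f$ of $M$, in the given isotopy class, which is bounded by the curves $\Gamma_j$. Orientation preserving diffeomorphisms of a circle are isotopic to the identity. So we may reparametrize $M$ near its boundary so that $f|_{\partial M}=\Gamma_j\circ\psi_j^{-1}$. Then $f|_{\partial M}$ has torsion $\tau$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:all}(i)]
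If $\tau\equiv0$, take a hemisphere. Otherwise there is $c>0$ such that $\tau$ takes the values $c,-c,c,-c$ at four cyclically ordered points. Identify $\partial M$ with $\R/2\pi\Z$. For $x\in\R^3$ near $x^0:=(\pi/2,\pi,3\pi/2)$, let $\sigma_x$ be the step function which takes these four values and jumps at $0$, $x_1$, $x_2$, $x_3$. For small $y\in\R^3$ set
$$
\kappa_y(t):=1+y_1+y_2\cos t+y_3\sin t.
$$

Let $\Gamma(t):=(\cos t,\sin t,0)$. Given a bounded function $\sigma$, solve \eqref{eq:frenet} on $[0,2\pi]$ with coefficients $(1,\kappa_y,\eps\sigma)$ and the same initial frame as $\Gamma$. The motion which takes $F(0)$ to $F(2\pi)$ is close to the identity. Write its exponential coordinates as $(P,Q)\in\R^3\times\R^3$, where $P$ corresponds to the motions of the horizontal plane, and $Q$ to vertical translations and rotations about horizontal axes through the origin. For $\eps=0$ the solution is planar. Hence, uniformly for bounded $\sigma$,
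$$
P=P_0(y)+O(\eps),\qquad Q/\eps=Q_y(\sigma)+O(\eps),
$$
where $P_0(0)=0$, and $Q_y$ is integration against a kernel which is smooth in $y$ and $t$.

Variations of the curvature and torsion at $t$ contribute infinitesimal rotations about the binormal and tangent lines at $t$. For the circle $\Gamma$ these are the vector fields
$$
p\mapsto B\times p-T(t)\qquad\text{and}\qquad p\mapsto T(t)\times p+B.
$$
It follows that $dP_0(0)$ is invertible, and that the components of $Q_0(\sigma)$ are, up to order and sign, the integrals of $\sigma$ against $1$, $\cos t$, and $\sin t$. These integrals vanish for $\sigma_{x^0}$. Their derivatives with respect to $x_i$ are the vectors $\pm2c\,(1,\cos x_i,\sin x_i)$, which are linearly independent. So
$$
\Psi(x,y):=\big(P_0(y),Q_y(\sigma_x)\big)
$$
has a nondegenerate zero at $(x^0,0)$.

Fix a small ball about this point, and a continuous family of circle diffeomorphisms $\chi_x$, with uniformly bounded derivatives and inverse derivatives, such that $\sigma_x=\sigma_{x^0}\circ\chi_x$. Choose a diffeomorphism $\psi$ for which $\tau\circ\psi$ is close to $\sigma_{x^0}$ in $L^1$. Then $\tau_x:=\tau\circ\psi\circ\chi_x$ is close to $\sigma_x$ in $L^1$, uniformly in $x$. So for $\sigma=\tau_x$ and all small $\eps>0$, the map $(P,Q/\eps)$ is close to $\Psi$ on the ball, and has a zero $(x_\eps,y_\eps)$ there by degree theory. Since $P_0(y_\eps)=O(\eps)$, we have $y_\eps\to0$.

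Thus we obtain smooth closed curves with torsion $\eps\tau_{x_\eps}$ which converge to $\Gamma$ in $\C^2$. By Lemma \ref{lem:smoothing}, applied to a hemisphere, they bound embedded disks of positive curvature for small $\eps$. Dilating such a disk by the factor $\eps$ and reparametrizing yields the desired embedding. Its boundary projects injectively onto a convex planar curve, and so lies on the boundary of a convex body, as we claimed in the introduction.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:all}]
For a disk, \cite[Cor. 1.2]{ghomi:caps} states that the boundary torsion of a $\C^3$ immersion, whose curvature is nonnegative everywhere and positive on the boundary, either vanishes identically or changes sign at least $4$ times. It remains to show that if $f$ has positive curvature and $\tau\equiv0$, then $M$ is a disk. In that case $f(\partial M)$ lies in a plane. Let $z$ be the height function of $f$ over this plane. The principal normal of $f|_{\partial M}$ is parallel to the plane and transversal to the surface, so $z$ has no critical points on $\partial M$. Since $\partial M$ is connected, the gradient of $z$ points inward everywhere or outward everywhere along it. Further, each critical point of $z$ is a nondegenerate local extremum, because the curvature is positive. So $M$ has nonnegative Euler characteristic by the Poincar\'e--Hopf theorem. Since $\partial M$ is connected, $M$ is a disk.
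\end{proof}

\end{document}
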